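\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\hx}{\hat X}
\newcommand{\tx}{\tilde X}
\newcommand{\by}{\bar Y}

\title{A short proof of path-space convergence for the split-step Euler simulation of particle systems with superlinear interaction}
\author{Claude}
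\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and dos Reis proved that a split-step Euler method converges, uniformly in the number of particles, for interacting particle systems whose drift grows superlinearly in both the state and the interaction. Their root mean-square rate is $1/2$ at fixed times and $1/2-\varepsilon$ in path space.

We obtain both statements from one short argument. Its only stochastic estimate is the usual It\^o--Gr\"onwall bound, applied in suitably chosen inner products. The argument needs fewer moments of the initial condition, gives the path-space rate $1/2$ with no loss, and bounds the moments of the scheme with the time supremum inside the expectation. The last two points were left open by Chen and dos Reis.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Granular media, swarms and other large populations are often modelled by diffusing particles that act on each other in pairs. We consider $N$ particles in $\bR^d$ solving, for $t\in[0,T]$,
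\begin{align}
\label{eq:ips}
&\dd X^i_t=\big(v(X^i_t,\mu^{X_t})+b(t,X^i_t,\mu^{X_t})\big)\dd t+\sigma(t,X^i_t,\mu^{X_t})\,\dd W^i_t,\qquad i=1,\dots,N,
\\
\label{eq:v}
&\text{where}\quad v(z,\mu)=\int_{\bR^d}f(z-y)\,\mu(\dd y)+u(z,\mu)
\quad\text{and}\quad \mu^{x}=\frac1N\sum_{j=1}^N\delta_{x^j}.
\end{align}
The maps $b,\sigma$ are Lipschitz, while $f,u$ are one-sided Lipschitz and may grow like a power $q+1$. As $N\to\infty$ the system approximates a McKean--Vlasov stochastic differential equation (SDE) \cite{Sznitman,Adams}. An error bound for a time discretisation of \eqref{eq:ips} must therefore not depend on $N$.

\smallskip
\emph{Schemes for superlinear interaction.}
The split-step method (SSM) takes an implicit step in the superlinear drift and then an explicit step in the other coefficients. It was analysed for classical SDEs in \cite{HMS}, and for drifts that are Lipschitz in the measure in \cite{CdR22}. An implicit scheme for granular media with additive noise is studied in \cite{Malrieu}. For the full class \eqref{eq:ips}--\eqref{eq:v}, the main result of Chen and dos Reis \cite[Theorems 2.9 and 2.11]{CdR} is the following. If the initial positions are i.i.d.\ with $m$ finite moments, then the SSM $\hx$ with stepsize $h$ satisfies, uniformly in $i$ and $N$,
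\begin{align}
\label{eq:old1}
\sup_{t\le T}\bE\big[|X^i_t-\hx^i_t|^2\big]&\le Ch &&\text{if } m\ge 4q+4,
\\
\label{eq:old2}
\bE\big[\sup_{t\le T}|X^i_t-\hx^i_t|^2\big]&\le Ch^{1-\varepsilon} &&\text{if } \varepsilon\in(0,1),\ m\ge\max\{4q+4,\,2+q+q/\varepsilon\}.
\end{align}
They prove \eqref{eq:old1} by a one-step error recursion that involves an auxiliary implicit step started from the exact solution. They then bound the moments of the scheme by multinomial expansions. Finally \eqref{eq:old2} comes from a second error analysis, in which a truncation causes the loss $\varepsilon$.

Chen, dos Reis and Stockinger \cite{CdRS} extended the fixed-time rate to superlinear diffusion coefficients, using the stability and consistency theory of \cite{BIK}. Soni, Neelima, Kumar and dos Reis \cite{SNKR} obtained the rate $1/2$ for a different, tamed, scheme. We know of no proof of \eqref{eq:old2} other than the original one.

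\smallskip
\textbf{Contribution of this paper.}
We prove that $\bE[\sup_{t\le T}|X^i_t-\hx^i_t|^2]\le Ch$ whenever $m\ge4q+2$, for the same coefficients and stepsizes as in \cite{CdR}. This contains \eqref{eq:old1} and \eqref{eq:old2}. The proof rests on three observations.
\begin{enumerate}
\item For each $i$ there is an inner product on $(\bR^d)^N$ that controls particle $i$ and in which the drift satisfies a one-sided linear growth bound, uniformly in $N$. Moment bounds then follow as for a single SDE.
\item If the current explicit increment of the scheme is subtracted from the exact solution, the discretisation error is described by one algebraic identity, \eqref{eq:identity} below.
\item The empirical mean-square error is a squared Hilbert norm, so its higher moments cost no more than its mean. A single particle feels the errors of the others through this quantity times a polynomial weight, and H\"older's inequality removes the weight.
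\end{enumerate}
No one-step error recursion, auxiliary implicit step, multinomial expansion, time regularity of $X$, truncation or exchangeability is needed. We use no result of \cite{CdR,CdR22}. Besides It\^o calculus, we rely only on two textbook existence theorems, stated in Section \ref{sec:tools}.

Several ingredients have earlier sources. The symmetrisation behind \eqref{eq:V1} is that of \cite[Remark 2.4]{CdR}. Controlling a particle by its distances to the others and the empirical second moment is the idea of the moment estimates in \cite{CdR}; see also \cite{Adams}. Here these two quantities are combined into one inner product. Running the two parts of a splitting scheme consecutively on $[0,2T]$ is a device of Gy\"ongy and Krylov \cite{GK}. Using monotonicity at the implicit point, at the price of a defect of order $h$, is classical for monotone evolution equations \cite{Brezis,NSV}, and was applied to SDEs in \cite{EKKL}. Estimating the average error before that of one particle is familiar from the Lipschitz mean-field theory \cite{Sznitman}.

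\smallskip
\textbf{Organisation of the paper.}
Section \ref{sec:two} describes the setting, the scheme and the results, including a supplement on additive noise. Section \ref{sec:examples} applies them to three models. Section \ref{sec:proofs} contains the proofs.

\section{The split-step method for interacting particle systems}
\label{sec:two}

\subsection{Notation and spaces}

We write $x\cdot y$ for the Euclidean scalar product and $|\cdot|$ for the Euclidean or Frobenius norm. The probability measures on $\bR^d$ with finite second moment form the space $\cP_2(\bR^d)$, with quadratic Wasserstein distance $W^{(2)}$.

For $x=(x^1,\dots,x^N)$ and $y=(y^1,\dots,y^N)$ in $(\bR^d)^N$ or in $\bR^N$, define the inner products
\begin{equation}
\label{eq:ip}
\langle x,y\rangle_\av=\frac1N\sum_{j=1}^N x^j\cdot y^j,
\qquad
\langle x,y\rangle_i=\langle x,y\rangle_\av+\frac1N\sum_{j=1}^N(x^i-x^j)\cdot(y^i-y^j),
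\end{equation}
with norms $|\cdot|_\av$ and $|\cdot|_i$. Then $W^{(2)}(\mu^x,\mu^y)\le|x-y|_\av$, and $|a+a'|^2\le2|a|^2+2|a'|^2$ gives
\begin{equation}
\label{eq:equiv}
|x^i|^2\le2|x|_i^2,\qquad |x|_\av^2\le|x|_i^2\le2|x^i|^2+3|x|_\av^2 .
\end{equation}
For any inner product, the squared norm of a matrix means the sum of the squared norms of its columns. If $\Gamma$ has $Nd$ rows and $\Gamma^j$ is its $j$-th block of $d$ rows, then $|\Gamma|_\av^2=\frac1N\sum_j|\Gamma^j|^2$ and \eqref{eq:equiv} holds for $\Gamma$.

The filtration $(\cF_t)$ satisfies the usual conditions, $W=(W^1,\dots,W^N)$ is a standard $(\cF_t)$-Brownian motion in $(\bR^l)^N$, and $X_0=(X_0^1,\dots,X_0^N)$ is $\cF_0$-measurable. The $X_0^j$ need not be independent or identically distributed. For a random $P=(P^1,\dots,P^N)$ we set
\begin{equation}
\label{eq:mink}
[P]_p=\max_{j}\|P^j\|_{L^p},\qquad\text{so that}\qquad \big\||P|_\av\big\|_{L^p}\le[P]_p\quad\text{for }p\ge2,
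\end{equation}
by Minkowski's inequality in $L^{p/2}$.

Constants $C$ may change from line to line. They may depend on $T,d,l$, the coefficients, the exponents and, except in Theorem \ref{thm:moments} and its proof, an upper bound for $[X_0]_m$. They never depend on $h$, $N$, the time or the particle index.

\subsection{Framework}

The hypotheses are those of \cite[Assumption 2.1]{CdR}, with the constants that do not affect the stepsize merged into $L$.

\begin{assumption}
\label{ass:main}
There are $q>0$, $L,L_{\tilde u}\ge0$ and $L_u,L_f\in\bR$ such that the following holds for all $s,t\in[0,T]$, $x,y\in\bR^d$ and $\mu,\nu\in\cP_2(\bR^d)$. For $\psi\in\{b,\sigma\}$,
\[
|\psi(t,x,\mu)-\psi(s,y,\nu)|\le L\big(|t-s|^{1/2}+|x-y|+W^{(2)}(\mu,\nu)\big).
\]
For $(\phi,L_\phi)=(f,L_f)$ and for $(\phi,L_\phi)=(u(\cdot,\mu),L_u)$,
\[
(x-y)\cdot(\phi(x)-\phi(y))\le L_\phi|x-y|^2,\qquad
|\phi(x)-\phi(y)|\le L(1+|x|^q+|y|^q)|x-y|.
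\]
Finally, $|u(x,\mu)-u(x,\nu)|^2\le L_{\tilde u}W^{(2)}(\mu,\nu)^2$ and $f(-x)=-f(x)$.
\end{assumption}

For $x\in(\bR^d)^N$, let $V(x)$ and $B(t,x)$ have components $V^j(x)=v(x^j,\mu^x)$ and $B^j(t,x)=b(t,x^j,\mu^x)$. Let $\Sigma(t,x)$ be the block-diagonal matrix with blocks $\sigma(t,x^j,\mu^x)$. Then \eqref{eq:ips} reads
\begin{equation}
\label{eq:sde}
\dd X_t=\big(V(X_t)+B(t,X_t)\big)\dd t+\Sigma(t,X_t)\,\dd W_t .
\end{equation}

\subsection{The scheme and main results}

Let $M\ge1$ be an integer, $h=T/M$ and $t_n=nh$. With $L_f^+=\max\{L_f,0\}$, we assume throughout that
\begin{equation}
\label{eq:h}
h\le1\quad\text{and}\quad\lambda h\le\tfrac12,\qquad\text{where}\quad
\lambda=\max\big\{L_f+L_u,\ 2L_f^++L_u+L_{\tilde u}+\tfrac12,\ 0\big\}.
\end{equation}
This includes every stepsize allowed in \cite[Definition 2.6]{CdR}, whose constant $\zeta$ equals $2\lambda$.

\begin{definition}[The SSM and its continuous extension \cite{CdR}]
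Set $\hx_0=X_0$ and, for $0\le n<M$,
\begin{align}
\label{eq:implicit}
Y_n&=\hx_{t_n}+hV(Y_n),
\\
\label{eq:explicit}
\hx_{t_{n+1}}&=Y_n+hB(t_n,Y_n)+\Sigma(t_n,Y_n)(W_{t_{n+1}}-W_{t_n}).
\end{align}
These values are joined by
\begin{equation}
\label{eq:ext}
\dd\hx_t=\big(V(Y_n)+B(t_n,Y_n)\big)\dd t+\Sigma(t_n,Y_n)\,\dd W_t,\qquad t\in[t_n,t_{n+1}].
\end{equation}
\end{definition}

Both $X$ and $\hx$ are well defined; see Section \ref{sec:tools}. The first result is \cite[Theorem 2.10]{CdR} with the supremum moved inside the expectation.

\begin{theorem}[Moment bounds]
\label{thm:moments}
Let Assumption \ref{ass:main} hold, let $m\ge2$ and suppose $[X_0]_m<\infty$. Then for every $i$,
\[
\bE\Big[\sup_{t\le T}|X^i_t|^m+\sup_{t\le T}|\hx^i_t|^m+\max_{n<M}|Y^i_n|^m\Big]\le C\big(1+[X_0]_m^m\big).
\]
\end{theorem}

This is proved in Section \ref{sec:moments}. The main theorem follows.

\begin{theorem}[Path-space convergence]
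\label{thm:main}
Let Assumption \ref{ass:main} hold, let $p\ge2$, and suppose $[X_0]_m<\infty$ for some $m\ge(2q+1)p$. Then, with $C$ independent of $h$ and $N$,
\[
\max_{i}\,\bE\Big[\sup_{t\le T}|X^i_t-\hx^i_t|^p\Big]\le Ch^{p/2}.
\]
\end{theorem}

This is proved in Section \ref{sec:conv}. For $p=2$ the hypothesis is $m\ge4q+2$, so the theorem implies \eqref{eq:old1} and \eqref{eq:old2}.

\subsubsection*{A supplement for granular media models}

The same argument gives order one for additive noise. This is not needed for the results above.

\begin{assumption}
\label{ass:gm}
Assumption \ref{ass:main} holds with $q\ge1$, $u=b=0$ and $\sigma$ constant. Moreover $f$ is continuously differentiable, and for all $x,y\in\bR^d$,
\[
|\nabla f(x)|\le L(1+|x|^q),\qquad|\nabla f(x)-\nabla f(y)|\le L(1+|x|^{q-1}+|y|^{q-1})|x-y|.
\]
\end{assumption}

\begin{theorem}
\label{thm:gm}
Let Assumption \ref{ass:gm} hold, let $p\ge2$, and suppose $[X_0]_m<\infty$ for some $m\ge(3q+1)p$. Then $\max_i\bE[\sup_{t\le T}|X^i_t-\hx^i_t|^p]\le Ch^p$.
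\end{theorem}

This is proved in Section \ref{sec:gm}. Since $6q+2\le8q$, it contains \cite[Theorem 2.13]{CdR}, which gives the fixed-time bound for $p=2$ and $m\ge\max\{8q,4q+4\}$.

\section{Examples of interest}
\label{sec:examples}

Three models are simulated in \cite[Section 3]{CdR}. The double-well and Van der Pol models have $f(x)=-x|x|^2$, a cubic $u$ and linear $b,\sigma$, so $q=2$. For them Theorem \ref{thm:main} gives a path-space mean-square error $O(h)$ from ten initial moments, whereas \eqref{eq:old2} gives $O(h^{1-\varepsilon})$ from $\max\{12,4+2/\varepsilon\}$ moments.

The granular media model has $d=1$, $f(x)=-x|x|$ and $\sigma=\sqrt2$. It satisfies Assumption \ref{ass:gm} with $q=1$. Given eight initial moments, Theorem \ref{thm:gm} yields the path-space order one observed in those simulations.

\section{Proofs: moment bounds and convergence of the SSM}
\label{sec:proofs}

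\subsection{Some properties of the drift and a Gr\"onwall estimate}
\label{sec:tools}

Let $c=|u(0,\delta_0)|$. Since $f(0)=0$, we have $|V^j(0)|=c$ for all $j$. For $x,y\in(\bR^d)^N$ define the weight
\[
G^i(x,y)=\Big(\frac1N\sum_{j=1}^N\big(1+|x^i|+|y^i|+|x^j|+|y^j|\big)^{2q}\Big)^{1/2}\ge1 .
\]

\begin{lemma}
\label{lem:V}
Under Assumption \ref{ass:main}, for all $i$ and all $x,y\in(\bR^d)^N$, with $z=x-y$,
\begin{align}
\label{eq:V1}
\langle z,V(x)-V(y)\rangle_\av&\le\lambda|z|_\av^2,
\\
\label{eq:V2}
\langle x,V(x)\rangle_i&\le\lambda|x|_i^2+c|x|_i,
\\
\label{eq:V3}
z^i\cdot\big(V^i(x)-V^i(y)\big)&\le C\big(|z^i|+G^i(x,y)|z|_\av\big)^2,
\\
\label{eq:V4}
|V^i(x)-V^i(y)|&\le C\,G^i(x,y)\big(|z^i|+|z|_\av\big).
\end{align}
\end{lemma}

\begin{proof}
As $f$ is odd, its contribution to the left side of \eqref{eq:V1} is
\[
\frac1{2N^2}\sum_{j,k}(z^j-z^k)\cdot\big(f(x^j-x^k)-f(y^j-y^k)\big)\le\frac{L_f}{2N^2}\sum_{j,k}|z^j-z^k|^2\le2L_f^+|z|_\av^2 .
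\]
The contribution of $u$ is at most $(L_u+L_{\tilde u}^{1/2})|z|_\av^2$, and $L_{\tilde u}^{1/2}\le L_{\tilde u}+\frac12$. This proves \eqref{eq:V1}.

The map $v(\cdot,\mu^x)$ is one-sided Lipschitz with constant $L_f+L_u\le\lambda$. Hence
\[
(x^i-x^j)\cdot\big(V^i(x)-V^j(x)\big)\le\lambda|x^i-x^j|^2 .
\]
Averaging over $j$ and adding \eqref{eq:V1} with $y=0$ gives \eqref{eq:V2}.

Finally, write
\[
V^i(x)-V^i(y)=\big(v(x^i,\mu^x)-v(y^i,\mu^x)\big)+\big(v(y^i,\mu^x)-v(y^i,\mu^y)\big).
\]
The first difference has norm at most $CG^i(x,y)|z^i|$, and its scalar product with $z^i$ is at most $\lambda|z^i|^2$. By the Cauchy--Schwarz inequality, the second has norm at most
\[
\frac LN\sum_j\big(1+|y^i-x^j|^q+|y^i-y^j|^q\big)|z^j|+L_{\tilde u}^{1/2}|z|_\av\le CG^i(x,y)|z|_\av .
\]
This proves \eqref{eq:V3} and \eqref{eq:V4}.
\end{proof}

Suppose that $m\ge2q$ and that $P,Q$ are random points of $(\bR^d)^N$ with $[P]_m+[Q]_m\le C$. Then \eqref{eq:mink}, \eqref{eq:V4} and H\"older's inequality give
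\begin{equation}
\label{eq:holder}
[G(P,Q)]_{m/q}\le C,\qquad [V(P)-V(Q)]_r\le C[P-Q]_s\quad\text{if } s\ge2\text{ and }\frac1r=\frac qm+\frac1s .
\end{equation}

\emph{Well-posedness.} An SDE in $\bR^k$ with square-integrable initial value has a unique global strong solution if its drift $a$ and diffusion $\Gamma$ are locally Lipschitz in $x$, uniformly in time, and satisfy $x\cdot a+|\Gamma|^2\le K(1+|x|^2)$ \cite[Chapter 2, Theorem 3.5]{Mao}. By \eqref{eq:V1} and \eqref{eq:V4}, this applies to \eqref{eq:sde} for each $N$.

A continuous map $F:\bR^k\to\bR^k$ with $(x-y)\cdot(F(x)-F(y))\ge\gamma|x-y|^2$ for some $\gamma>0$ and all $x,y$ is a homeomorphism onto $\bR^k$ \cite[Theorem 6.4.4]{OR}. By \eqref{eq:V1} and \eqref{eq:h}, this applies to $F(y)=y-hV(y)$ with $\gamma=\frac12$. So \eqref{eq:implicit} determines a unique $Y_n$, which is $\cF_{t_n}$-measurable.

\smallskip
The next estimate is standard. We prove it to show that its constant depends neither on the dimension nor on the inner product. Let $H$ be a finite-dimensional real inner-product space. A continuous $H$-valued local martingale $\cM$ has \emph{intensity} $g$ if the quadratic variations of its coordinates in an orthonormal basis add up to $\int g_t^2\,\dd t$. In particular, $\int\Gamma\,\dd W$ has intensity $|\Gamma|_H$.

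\begin{lemma}
\label{lem:gron}
Let $\dd Z_t=a_t\,\dd t+\dd\cM_t$ be a continuous $H$-valued semimartingale on $[0,T']$, where $\cM$ has intensity $g$. Put $Z^*_t=\sup_{s\le t}|Z_s|_H$. Suppose that, for a constant $K$ and a measurable process $\rho\ge0$,
\[
\langle Z_t,a_t\rangle_H\le K(Z_t^*+\rho_t)^2\quad\text{and}\quad g_t^2\le K(Z_t^*+\rho_t)^2\qquad\text{for a.e. }t,\text{ almost surely.}
\]
Then for every $p\ge2$, with $C$ depending only on $K,p,T'$,
\[
\|Z^*_{T'}\|_{L^p}\le C\Big(\|Z^*_0\|_{L^p}+\sup_{t<T'}\|\rho_t\|_{L^p}\Big).
\]
\end{lemma}

\begin{proof}
Suppose the right side is finite. Stopping $Z$ as soon as $|Z|_H\ge R$ preserves the hypotheses. By monotone convergence as $R\to\infty$, we may therefore assume $Z^*_{T'}\in L^p$. Let $A_t=\int_0^t(Z^*_s+\rho_s)^2\dd s$. It\^o's formula gives
\[
|Z_t|_H^2\le|Z_0|_H^2+3KA_t+2\int_0^t\langle Z_s,\dd\cM_s\rangle_H ,
\]
and the last integral has quadratic variation at most $K(Z_t^*)^2A_t$. The Burkholder--Davis--Gundy inequality with exponent $p/2$ and Young's inequality yield
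\[
\bE[(Z_t^*)^p]\le C\,\bE\big[(Z_0^*)^p+A_t^{p/2}+(Z_t^*)^{p/2}A_t^{p/4}\big]\le\tfrac12\bE[(Z_t^*)^p]+C\,\bE\big[(Z_0^*)^p+A_t^{p/2}\big].
\]
By Jensen's inequality, $A_t^{p/2}\le C\int_0^t\big((Z_s^*)^p+\rho_s^p\big)\dd s$. Now apply Gr\"onwall's lemma.
\end{proof}

\subsection[Proof of the moment bounds]{Proof of Theorem \ref{thm:moments}: the moment bounds}
\label{sec:moments}

\begin{proof}
Fix $i$ and let $H$ be $(\bR^d)^N$ with the inner product $\langle\cdot,\cdot\rangle_i$. By \eqref{eq:equiv} and \eqref{eq:mink}, it suffices to bound the three processes in the norm $|\cdot|_i$, and $\big\||X_0|_i\big\|_{L^m}\le\sqrt5\,[X_0]_m$. Since $|B^j(t,x)|+|\Sigma^j(t,x)|\le C(1+|x^j|+|x|_\av)$, the inequalities \eqref{eq:equiv} also give
\begin{equation}
\label{eq:lin}
|B(t,x)|_i+|\Sigma(t,x)|_i\le C(1+|x|_i).
\end{equation}
By \eqref{eq:V2} and \eqref{eq:lin}, Lemma \ref{lem:gron} applies to $X$ with $\rho=1$ and exponent $m$. This proves the bound for $X$.

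For the scheme, pair \eqref{eq:implicit} with $Y_n$ and use \eqref{eq:V2} and \eqref{eq:h} to get $|Y_n|_i\le2|\hx_{t_n}|_i+2c$. Now perform the two half-steps one after the other. Define $Z$ on $[0,2T]$ by setting, for $0\le s\le h$,
\begin{align*}
Z_{2t_n+s}&=Y_n-(h-s)V(Y_n),
\\
Z_{2t_n+h+s}&=Y_n+sB(t_n,Y_n)+\Sigma(t_n,Y_n)(W_{t_n+s}-W_{t_n}).
\end{align*}
This path runs from $\hx_{t_n}$ to $Y_n$ and then to $\hx_{t_{n+1}}$. It is a continuous semimartingale for the filtration that equals $\cF_{t_n}$ at time $2t_n+s$ and $\cF_{t_n+s}$ at time $2t_n+h+s$. During both half-steps, $|Y_n|_i\le2Z^*+2c$.

During the first half-step there is no noise, the drift is $V(Y_n)$, and \eqref{eq:V2} gives
\[
\langle Z,V(Y_n)\rangle_i=\langle Y_n,V(Y_n)\rangle_i-(h-s)|V(Y_n)|_i^2\le C(1+Z^*)^2 .
\]
During the second, the norm of the drift and the intensity are at most $C(1+Z^*)$ by \eqref{eq:lin}. Lemma \ref{lem:gron} with $\rho=1$ therefore gives $\|Z^*_{2T}\|_{L^m}\le C(1+[X_0]_m)$. This finishes the proof, because
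\[
Y_n=Z_{2t_n+h}\qquad\text{and}\qquad\hx_{t_n+s}=Z_{2t_n+s}+Z_{2t_n+h+s}-Z_{2t_n+h}.\qedhere
\]
\end{proof}

\subsection[Proof of the path-space convergence result]{Proof of Theorem \ref{thm:main}: convergence in path space}
\label{sec:conv}

\begin{proof}
We may take $m=(2q+1)p$. Put $r=m/(q+1)$, so that $r>p\ge2$ and $1/p=q/m+1/r$. For $t\in[t_n,t_{n+1})$ let
\[
\by_t=Y_n,\qquad\tau_t=t_{n+1}-t,\qquad\xi_t=(t-t_n)B(t_n,Y_n)+\Sigma(t_n,Y_n)(W_t-W_{t_n}).
\]
Set $\Delta=X-\hx$ and $\tx=X-\xi$. We omit the time variable when possible. By \eqref{eq:implicit} and \eqref{eq:ext},
\begin{equation}
\label{eq:shift}
\hx=\by-\tau V(\by)+\xi,\qquad\text{that is,}\qquad\Delta=\tx-\by+\tau V(\by).
\end{equation}
Moreover $\Delta_0=0$ and $\dd\Delta=a\,\dd t+\Gamma\,\dd W$, where
\[
a=V(X)-V(\by)+B(t,X)-B(t_n,\by),\qquad\Gamma=\Sigma(t,X)-\Sigma(t_n,\by).
\]

\emph{Step 1: the error inequality.} Collect all the small terms in
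\[
\rho^j=\sqrt h\,\big(1+|V^j(\by)|+|V^j(\tx)|\big)+|\xi^j|+|V^j(X)-V^j(\tx)|,
\qquad\text{and let}\qquad e^j=|\Delta^j|+\rho^j .
\]
We have $|\xi_t^j|\le C(1+|Y_n^j|+|Y_n|_\av)(h+|W^j_t-W^j_{t_n}|)$, and the two factors are independent. Theorem \ref{thm:moments} thus gives $[\xi]_m\le C\sqrt h$ and $[X]_m+[\tx]_m+[\by]_m\le C$. Applying \eqref{eq:holder} with $s=m$ to the pairs $(\by,0)$, $(\tx,0)$ and $(X,\tx)$, we find
\begin{equation}
\label{eq:rho}
\sup_{t<T}\,[\rho_t]_r\le C\sqrt h .
\end{equation}

Put $D^j=(\tx^j-\by^j)\cdot\big(V^j(\tx)-V^j(\by)\big)$. By \eqref{eq:shift},
\begin{equation}
\label{eq:identity}
\Delta^j\cdot\big(V^j(X)-V^j(\by)\big)
=D^j+\tau V^j(\by)\cdot\big(V^j(\tx)-V^j(\by)\big)+\Delta^j\cdot\big(V^j(X)-V^j(\tx)\big).
\end{equation}
As $0\le\tau\le h$, the last two terms add up to at most $(\rho^j)^2+|\Delta^j|\rho^j\le(e^j)^2$. Since $h\le\sqrt h$, \eqref{eq:shift} also shows that $|\tx^j-\by^j|$ and $\sqrt h+|X^j-\by^j|$ are both at most $e^j$. The condition on $b,\sigma$ in Assumption \ref{ass:main} now gives, for every $j$,
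\begin{equation}
\label{eq:key}
|\tx^j-\by^j|\le e^j,\qquad
\Delta^j\cdot a^j\le D^j+C\big(e^j+|e|_\av\big)^2,\qquad
|\Gamma^j|\le C\big(e^j+|e|_\av\big).
\end{equation}

\emph{Step 2: the average error.} By \eqref{eq:V1} we have $\frac1N\sum_jD^j\le\lambda|e|_\av^2$. Averaging \eqref{eq:key} over $j$ shows that $\langle\Delta,a\rangle_\av$ and $|\Gamma|_\av^2$ are both at most
\[
C|e|_\av^2\le C\big(|\Delta|_\av+|\rho|_\av\big)^2 .
\]
Apply Lemma \ref{lem:gron} to $\Delta$, with the inner product $\langle\cdot,\cdot\rangle_\av$ and the exponent $r$. By \eqref{eq:rho} and \eqref{eq:mink}, it gives $\big\|\sup_t|\Delta_t|_\av\big\|_{L^r}\le C\sqrt h$. Hence
\begin{equation}
\label{eq:average}
\sup_{t<T}\big\||e_t|_\av\big\|_{L^r}\le C\sqrt h .
\end{equation}

\emph{Step 3: one particle.} Fix $i$ and write $G=G^i(\tx,\by)\ge1$. By \eqref{eq:V3} and \eqref{eq:key}, both $\Delta^i\cdot a^i$ and $|\Gamma^i|^2$ are at most
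\[
C\big(|\Delta^i|+\rho^i+G|e|_\av\big)^2 .
\]
Apply Lemma \ref{lem:gron} to $\Delta^i$ in $\bR^d$ with the exponent $p$, and then H\"older's inequality. By \eqref{eq:rho}, \eqref{eq:holder} and \eqref{eq:average},
\[
\Big\|\sup_{t\le T}|\Delta^i_t|\Big\|_{L^p}
\le C\sup_{t<T}\Big(\|\rho^i_t\|_{L^r}+\|G_t\|_{L^{m/q}}\big\||e_t|_\av\big\|_{L^r}\Big)\le C\sqrt h .\qedhere
\]
\end{proof}

\begin{remark}[Why there is no loss]
In \cite{CdR} the polynomial weight multiplies the squared error of particle $i$ itself, and is truncated at level $M^\varepsilon$. In \eqref{eq:V3} the measure is frozen first, so the weight multiplies only the average error. Step 2 has already bounded that error in $L^r$ with $r>p$.
\end{remark}

\subsection[Proof of the granular media result]{Proof of Theorem \ref{thm:gm}: granular media models}
\label{sec:gm}

\begin{proof}
We change only Step 1. Take $m=(3q+1)p$ and $r=m/(2q+1)$, so that again $r>p\ge2$ and $1/p=q/m+1/r$. Keep the notation $\by,\tau,\xi,\Delta$. Now $\xi^j_t=\sigma(W^j_t-W^j_{t_n})$. Let $J$ be the Jacobian of $V$ at $\by$, so that
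\[
(Jx)^j=\frac1N\sum_k\nabla f(\by^j-\by^k)(x^j-x^k),
\]
and set $\eta=\tau J\xi$ and $\Gamma=\tau J\Sigma$. The growth bound on $\nabla f$ gives
\[
|\eta^j|\le Ch\,G^j(\by,\by)\big(|\xi^j|+|\xi|_\av\big),\qquad|\Gamma^j|\le Ch\,G^j(\by,\by).
\]
Since $|\xi^j|\le2|\sigma|\sup_t|W^j_t|$, Theorem \ref{thm:moments} and H\"older's inequality yield
\begin{equation}
\label{eq:eta}
\big\|\sup_t|\eta^j_t|\big\|_{L^{m/(q+1)}}\le Ch .
\end{equation}
The process $\eta$ vanishes at both ends of each grid interval. Therefore $Z=\Delta+\eta$ is continuous, $Z_0=0$, and $\dd Z=a\,\dd t+\Gamma\,\dd W$ with $a=V(X)-V(\hx)+R$, where
\[
R=\big(V(\hx)-V(\by+\xi)\big)+\big(V(\by+\xi)-V(\by)-J\xi\big).
\]

We claim that $[R]_r\le Ch$. For the first difference, use $\hx-\by-\xi=-\tau V(\by)$ and \eqref{eq:holder} with $s=m/(q+1)$. For the second, apply
\[
|f(y+w)-f(y)-\nabla f(y)w|\le C(1+|y|+|w|)^{q-1}|w|^2
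\]
with $y=\by^j-\by^k$ and $w=\xi^j-\xi^k$. As $[\xi]_m\le C\sqrt h$, the right side has $L^{m/(q+1)}$-norm at most $Ch$. This proves the claim.

Now set $\rho^j=|R^j|+G^j(X,\hx)|\eta^j|+|\Gamma^j|$ and $e^j=|Z^j|+\rho^j$. Then $\sup_t[\rho_t]_r\le Ch$, and both $|X^j-\hx^j|$ and $|\Gamma^j|$ are at most $e^j$. With $D^j=(X^j-\hx^j)\cdot(V^j(X)-V^j(\hx))$, inequality \eqref{eq:V4} gives
\[
Z^j\cdot a^j=D^j+\eta^j\cdot\big(V^j(X)-V^j(\hx)\big)+Z^j\cdot R^j\le D^j+C\big(e^j+|e|_\av\big)^2 .
\]
Thus \eqref{eq:rho} and \eqref{eq:key} hold with $(Z,X,\hx,h)$ in place of $(\Delta,\tx,\by,\sqrt h)$. Steps 2 and 3 apply word for word and give $\|\sup_t|Z^i_t|\|_{L^p}\le Ch$. Together with \eqref{eq:eta}, this proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Adams}
D.~Adams, G.~dos Reis, R.~Ravaille, W.~Salkeld and J.~Tugaut.
Large deviations and exit-times for reflected McKean--Vlasov equations with self-stabilising terms and superlinear drifts.
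\emph{Stochastic Process. Appl.} 146, 2022.

\bibitem{BIK}
W.-J.~Beyn, E.~Isaak and R.~Kruse.
Stochastic C-stability and B-consistency of explicit and implicit Euler-type schemes.
\emph{J. Sci. Comput.} 67, 2016.

\bibitem{Brezis}
H.~Br\'ezis.
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}.
North-Holland, 1973.

\bibitem{CdR22}
X.~Chen and G.~dos Reis.
A flexible split-step scheme for solving McKean--Vlasov stochastic differential equations.
\emph{Appl. Math. Comput.} 427, 2022. arXiv:2105.09688.

\bibitem{CdR}
X.~Chen and G.~dos Reis.
Euler simulation of interacting particle systems and McKean--Vlasov SDEs with fully superlinear growth drifts in space and interaction.
\emph{IMA J. Numer. Anal.} 44, 2024. Numbering follows arXiv:2208.12772.

\bibitem{CdRS}
X.~Chen, G.~dos Reis and W.~Stockinger.
Wellposedness, exponential ergodicity and numerical approximation of fully super-linear McKean--Vlasov SDEs and associated particle systems.
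\emph{Electron. J. Probab.} 30, 2025. arXiv:2302.05133.

\bibitem{EKKL}
M.~Eisenmann, M.~Kov\'acs, R.~Kruse and S.~Larsson.
Error estimates of the backward Euler--Maruyama method for multi-valued stochastic differential equations.
\emph{BIT Numer. Math.} 62, 2022. arXiv:1906.11538.

\bibitem{GK}
I.~Gy\"ongy and N.~Krylov.
On the splitting-up method and stochastic partial differential equations.
\emph{Ann. Probab.} 31, 2003.

\bibitem{HMS}
D.~J.~Higham, X.~Mao and A.~M.~Stuart.
Strong convergence of Euler-type methods for nonlinear stochastic differential equations.
\emph{SIAM J. Numer. Anal.} 40, 2002.

\bibitem{Malrieu}
F.~Malrieu.
Convergence to equilibrium for granular media equations and their Euler schemes.
\emph{Ann. Appl. Probab.} 13, 2003.

\bibitem{Mao}
X.~Mao.
\emph{Stochastic Differential Equations and Applications}. 2nd edition, Horwood, 2008.

\bibitem{NSV}
R.~H.~Nochetto, G.~Savar\'e and C.~Verdi.
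A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations.
\emph{Comm. Pure Appl. Math.} 53, 2000.

\bibitem{OR}
J.~M.~Ortega and W.~C.~Rheinboldt.
\emph{Iterative Solution of Nonlinear Equations in Several Variables}. Academic Press, 1970.

\bibitem{SNKR}
S.~Soni, Neelima, C.~Kumar and G.~dos Reis.
Tamed Euler approximation for fully superlinear growth McKean--Vlasov SDE and their particle systems: sharp rates for strong propagation of chaos, convergence and ergodicity.
arXiv:2510.16427, 2025.

\bibitem{Sznitman}
A.-S.~Sznitman.
Topics in propagation of chaos.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX--1989}, Lecture Notes in Math. 1464. Springer, 1991.

\end{thebibliography}

\end{document}
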